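\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Ai}{Ai}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Reflecting ice and Airy$_1$ persistence]{Reflecting ice and the persistence exponent of the Airy$_1$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use a degenerate six-vertex model on a strip with two reflecting walls to compute the persistence exponent of the Airy$_1$ process at every threshold. The eigenvectors of the transfer matrix are deformations of Weyl's character formula for $Sp(2k)$. The largest eigenvalue gives exact exponents for geometric last passage percolation and for flat polynuclear growth at finite time. In the scaling limit we determine, up to a factor bounded in $L$, the probability that the Airy$_1$ process stays below $c$ on an interval of length $L$. This establishes for all real $c$ a formula which Ferrari and Liu had proved for $c\ge 3/2$.
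\end{abstract}

\maketitle

\section{Introduction}

An interface in the Kardar--Parisi--Zhang class which grows from a flat substrate is described at large times by the Airy$_1$ process $\A$ \cite{sasamoto,bfps}. This process is stationary and has continuous paths \cite{qr}. We use the usual normalization, in which $\PP(\A(0)\le c)=F_{\rm GOE}(2c)$. Its \emph{persistence probability} is
$$p(c,L)=\PP\bigl(\A(\tau)\le c\ \text{ for all }0\le\tau\le L\bigr),$$
and the \emph{persistence exponent} is the rate of exponential decay of $p(c,L)$ in $L$. Takeuchi and Sano \cite{ts} measured spatial persistence in turbulent liquid crystals. Ferrari and Frings \cite{ff} then computed the exponent numerically from a Fredholm determinant of Quastel and Remenik \cite{qr}. Ferrari and Liu \cite{fl} analyzed that determinant and proved that, for $c\ge3/2$, the exponent equals
\begin{equation}\label{series}
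-2\sum_{n\ge1}n^{-5/3}\Ai'(2n^{2/3}c).
\end{equation}

The series is analytic only for $c>0$. Ferrari and Liu constructed its analytic continuation to the real line and found numerically that the continuation still gives the exponent. To our knowledge this has remained unproved for every $c<3/2$. That range contains almost all of the mass of $\A(0)$, including its mean, which is about $-0.6$ and is the threshold relevant to the experiment.

This paper proves the formula for all $c$. For $j\ge1$ let $y_j=y_j(c)$ be the unique positive root of
$$y^3+6cy=6\pi j,$$
and define the regularized sum
\begin{equation}\label{kappa}
\kappa(c)=\lim_{n\to\infty}\Bigl(\frac{y_n^5}{10\pi}+\frac{c\,y_n^3}{3\pi}+\frac{y_n^2}{2}-\sum_{j=1}^ny_j^2\Bigr).
\end{equation}
For example, $\kappa(0)=-(6\pi)^{2/3}\zeta(-2/3)=1.099\ldots$.

The method has a parallel in the work of Brubaker and Schultz \cite{bs} on ice models whose rows are joined by bends. They control such a model by two kinds of local relation. The Yang--Baxter equation exchanges adjacent spectral parameters, and a fish relation in the sense of Kuperberg \cite{kuperberg} inverts one parameter at a bend. These operations generate a Weyl group, and the partition function becomes a deformation of Weyl's character formula. We study the level lines of last passage percolation. When the passage time is required to be at most $k$, there are $k$ lines running between two walls, and we look for an eigenvector of the transfer matrix in the form of a deformed Weyl alternant. The fish relation at one wall then holds identically. The fish relation at the other wall quantizes the spectral parameters, and the numbers $y_j$ are what remains of these parameters in the scaling limit. Our weights differ from those of \cite{bs}, and all the relations we need are checked directly.

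\begin{maintheorem}\leavevmode
\begin{enumerate}
\item For line-to-point last passage percolation with geometric weights, the persistence exponent at level $k$ is an explicit sum over $k$ roots of a single equation. (Theorem~\ref{thm:geometric})
\item For flat polynuclear growth at any time $T>0$, the persistence exponent at level $k\ge1$ is
$$2T-2\sum_{j=1}^k\cos\theta_j,\qquad\text{where }\ (k+1)\theta_j+2T\sin\theta_j=\pi j,\quad 0<\theta_j<\pi.$$
(Theorem~\ref{thm:png})
\item For every real $c$ there is a constant $C(c)>0$ such that
$$C(c)\,e^{-\kappa(c)L}\le p(c,L)\le e^{-\kappa(c)L}\qquad\text{for all }L>0.$$
(Theorem~\ref{thm:airy})
\item The function $\kappa$ is real analytic on $\R$ and equals \eqref{series} for $c>0$. As $c\to-\infty$,
$$\kappa(c)=\frac{8\sqrt6}{5\pi}|c|^{5/2}+3|c|+O(|c|^{-1/2}).$$
(Proposition~\ref{prop:kappa})
\end{enumerate}
\end{maintheorem}

Parts (3) and (4) together show that the continuation of Ferrari and Liu is the exponent at every threshold. The proof uses neither their theorem nor the Fredholm determinant, so the agreement for $c\ge3/2$ is an independent check. We do not show that $p(c,L)e^{\kappa(c)L}$ converges as $L\to\infty$. Our method also says nothing about the probability of staying \emph{above} a threshold.

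Several ingredients have antecedents. The level lines are Viennot's shadow lines \cite{viennot}. Bethe vectors summed over a Weyl group go back to Gaudin \cite{gaudin}. Determinantal Bethe vectors and decoupled Bethe equations are familiar for the exclusion process on a ring \cite{dl,ms,bl}. Symplectic groups enter the one-point distribution of the flat model in \cite{br,bz}. Arrays in a strip with bounded path sums, weighted so that their generating function converges, are the coloured partitions of \cite{cmpp}; these were recently studied in \cite{yao,ding}, whose results we do not need. The device of extending a path beyond its endpoint, used in Section~\ref{sec:airy}, is standard in last passage percolation; see for instance \cite{bss}.

\section{An ice model for last passage percolation}\label{sec:model}

Fix integers $k,m\ge1$ and a number $0<u<1$. A \emph{cell} is a pair $(a,b)\in\Z^2$ with $0\le b-a\le m$. We call $b$ its column and $b-a$ its height. Cells are ordered by setting $(a,b)\preceq(a',b')$ when $a'\le a$ and $b\le b'$. They carry independent weights with
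$$\PP(\omega(a,b)=f)=(1-u^2)u^{2f},\qquad f=0,1,2,\ldots.$$
Let $g_b(i)$ be the largest total weight of a chain of cells which are all $\preceq(b-i,b)$. With the convention $g_b(-1)=0$,
\begin{equation}\label{recursion}
g_b(i)=\omega(b-i,b)+\max\{g_b(i-1),\,g_{b-1}(i-1)\},\qquad 0\le i\le m.
\end{equation}
Thus $g_b(m)$ is the last passage time from the bottom of the strip to the top cell of column $b$. The quantity of interest is
$$Q_n=\PP\bigl(g_b(m)\le k\ \text{ for }1\le b\le n\bigr).$$

For each $r\le k$, a lattice path separates the cells where $g<r$ from those where $g\ge r$. These $k$ paths do not cross. After they are slid apart, they form a state of the six-vertex model in which no vertex is visited twice and each valley has weight $u^2$. We need only the heights at which the paths meet a column. Let
$$\Omega=\{h\in\Z^k: 0\le h_1\le\cdots\le h_k\le m\},$$
and attach to a column $g$ the state $h(g)\in\Omega$ with $h_r=\#\{0\le i<m: g(i)<r\}$. Define Boltzmann weights by $w(h,d)=u^2$ for $d\le h$ and $w(h,h+1)=1$. The transfer matrix $V$ acts on functions on $\Omega$ by
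\begin{equation}\label{transfer}
(V\psi)(h)=\sum_{\substack{0\le d_1\le\cdots\le d_k\\ d_r\le h_r+1}}\ \prod_{r=1}^kw(h_r,d_r)\ \psi(d\wedge m),
\end{equation}
where $d\wedge m$ has entries $\min(d_r,m)$.

\begin{lemma}\label{le:markov}
Condition on the weights in the columns before $b$, and suppose that $g_{b-1}(m)\le k$. Then the conditional expectation of $\mathbf 1\{g_b(m)\le k\}\,\psi(h(g_b))$ is $(1-u^2)^{m+1}(V\psi)(h(g_{b-1}))$.
\end{lemma}

\begin{proof}
Write $g=g_{b-1}$ and $h=h(g)$. A weakly increasing map $g':\{0,\ldots,m\}\to\{0,\ldots,k\}$ is encoded by the numbers $d_r=\#\{0\le i\le m:g'(i)<r\}$, and $h(g')=d\wedge m$. By \eqref{recursion}, $g'$ is a possible value of $g_b$ exactly when $g'(i)\ge g(i-1)$ for all $i$. This says that $d_r\le h_r+1$ for all $r$. In that case the weight at height $i$ must be $g'(i)-\max\{g'(i-1),g(i-1)\}$, which is the number of $r$ with $d_r=i\le h_r$. So the column has total weight $\#\{r:d_r\le h_r\}$, and its probability is $(1-u^2)^{m+1}\prod_rw(h_r,d_r)$.
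\end{proof}

The matrix $V$ is irreducible. Indeed, repeating the move $d_r=h_r+1$ leads from any state to $(m,\ldots,m)$, and from there every state is reached in one step. Let $\lambda$ be its Perron eigenvalue.

\begin{corollary}\label{cor:sandwich}
Put $\gamma_m=-\log\bigl((1-u^2)^{m+1}\lambda\bigr)$. Then
$$e^{-\gamma_m(n+m)}\le Q_n\le e^{-\gamma_mn}\qquad\text{for all }n\ge1.$$
\end{corollary}

\begin{proof}
The constant function $1$ lies between two positive multiples of the Perron vector, so Lemma~\ref{le:markov} gives $-n^{-1}\log Q_n\to\gamma_m$. Harris's inequality gives $Q_{jn}\ge Q_n^j$. Since $g_b(m)$ depends only on columns $b-m,\ldots,b$, we also have $Q_{j(n+m)}\le Q_n^j$. Let $j\to\infty$.
\end{proof}

\section{The exchange relation and two fish relations}

Attach a nonzero spectral parameter $z_s$ to each of the $k$ paths. For Laurent polynomials $f_1,\ldots,f_k$ in one variable $z$, let
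$$\langle f_1,\ldots,f_k\rangle=\det_{1\le r,s\le k}\bigl(f_r(z_s)-f_r(z_s^{-1})\bigr).$$
This is the alternating sum of $\prod_rf_r(z_r)$ over the Weyl group of type $C_k$. Set
\begin{equation}\label{psi}
E_{r,d}(z)=z^r(1+uz)^d,\qquad \psi(d)=\langle E_{1,d_1},\ldots,E_{k,d_k}\rangle .
\end{equation}

\begin{remark*}
The value $\psi(0)$ is the Weyl denominator of $Sp(2k)$. For $h\in\Omega$, the quotient $\psi(h)/\psi(0)$ is a polynomial in $u$ whose leading coefficient is the symplectic character of highest weight $(h_k,\ldots,h_1)$. So \eqref{psi} is a deformation of Weyl's character formula.
\end{remark*}

Three local relations are needed: one for a pair of adjacent paths and one for each wall.

\begin{lemma}\label{le:local}
The bracket $\langle f_1,\ldots,f_k\rangle$ vanishes in each of the following cases, whatever its other entries are.
\begin{enumerate}
\item \emph{(Exchange relation)} For some $r$ and $d$, the pair $(f_r,f_{r+1})$ is $(E_{r,d},z^{-1}E_{r+1,d})$ or $(zE_{r,d},E_{r+1,d})$.
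\item \emph{(Fish relation, lower wall)} $f_1=z^{-1}E_{1,0}$.
\item \emph{(Fish relation, upper wall)} $f_k=zE_{k,m}$, and every $z_s$ satisfies
\begin{equation}\label{bethe}
z^{k+1}(1+uz)^m=z^{-k-1}(1+uz^{-1})^m.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) two rows of the determinant are equal. In (2) we have $f_1=1$, so the first row is zero. In (3) the last row is zero.
\end{proof}

The next identity describes the passage of one path through one column.

\begin{lemma}\label{le:column}
For $0\le l\le h+1$,
$$(1+uz)(1+uz^{-1})E_{r,h}=\sum_{d=l}^{h+1}w(h,d)E_{r,d}+uz^{-1}E_{r,l}.$$
\end{lemma}

\begin{proof}
The left side is $E_{r,h+1}+uz^{-1}E_{r,h+1}$, and summing a geometric series gives $u^2\sum_{d=l}^hE_{r,d}=uz^{-1}(E_{r,h+1}-E_{r,l})$.
\end{proof}

\section{Computing the largest eigenvalue}

\begin{proposition}\label{prop:eigen}
If $z_1,\ldots,z_k$ satisfy \eqref{bethe}, then the restriction of $\psi$ to $\Omega$ satisfies $V\psi=\Lambda\psi$, where $\Lambda=\prod_{s=1}^k(1+uz_s)(1+uz_s^{-1})$.
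\end{proposition}

\begin{proof}
The factor $(1+uz)(1+uz^{-1})$ is invariant under $z\mapsto z^{-1}$. So $\Lambda\psi(h)$ is obtained by multiplying every entry of the bracket $\psi(h)$ by this factor. We expand the entries in the order $r=1,\ldots,k$ using Lemma~\ref{le:column}.

For $r=1$ take $l=0$. The remainder $uz^{-1}E_{1,0}$ contributes nothing, by the fish relation at the lower wall. For $r>1$, in a term whose previous entry has become $E_{r-1,d_{r-1}}$, take $l=d_{r-1}$. This is allowed because $d_{r-1}\le h_{r-1}+1\le h_r+1$. The remainder contributes nothing, by the exchange relation. Therefore
$$\Lambda\psi(h)=\sum_{\substack{0\le d_1\le\cdots\le d_k\\ d_r\le h_r+1}}\ \prod_{r=1}^kw(h_r,d_r)\ \psi(d).$$

It remains to show that $\psi(d)=\psi(d\wedge m)$ for these $d$. The indices with $d_r=m+1$ form a final segment of $1,\ldots,k$. Lower them one at a time, starting with $r=k$, using $E_{r,m+1}=E_{r,m}+uzE_{r,m}$. For $r=k$ the second term contributes nothing, by the fish relation at the upper wall. For $r<k$ the next entry is already $E_{r+1,m}$, so the second term contributes nothing by the exchange relation.
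\end{proof}

We now choose the roots. For $0\le u<1$ and $0\le\theta\le\pi$ let
$$\varphi(\theta)=(k+1)\theta+m\arg(1+ue^{i\theta}),$$
with the principal branch of the argument. The number $z=e^{i\theta}$ satisfies \eqref{bethe} whenever $\varphi(\theta)\in\pi\Z$. We have $\varphi(0)=0$ and $\varphi(\pi)=(k+1)\pi$. Moreover $\varphi$ is concave, because
$$\frac{d}{d\theta}\arg(1+ue^{i\theta})=\frac12-\frac{1-u^2}{2(1+2u\cos\theta+u^2)}$$
is nonincreasing. Hence for $1\le j\le k$ the equation $\varphi(\theta)=\pi j$ has exactly one solution $\theta_j\in(0,\pi)$, and $\varphi'(\theta_j)>0$. In particular $\theta_j$ is a real analytic function of $u\in[0,1)$.

\begin{theorem}\label{thm:geometric}
For all $k,m\ge1$ and $0<u<1$, the persistence exponent of geometric last passage percolation is
$$\gamma_m=-(m+1)\log(1-u^2)-\sum_{j=1}^k\log\bigl(1+2u\cos\theta_j+u^2\bigr).$$
\end{theorem}

\begin{proof}
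Take $z_j=e^{i\theta_j}$ in Proposition~\ref{prop:eigen}. We must show that $\Lambda=\lambda$. The vector $(2i)^{-k}\psi$ is real and depends continuously on $u$. At $u=0$ all of its entries equal $\det\bigl(\sin\frac{\pi rs}{k+1}\bigr)$, which is nonzero. So for small $u>0$ its entries have a common strict sign, and therefore $\Lambda=\lambda$ for such $u$.

The entries of $V$ are polynomials in $u$, and $\lambda$ is a simple eigenvalue for every $u\in(0,1)$. Thus $\lambda$ is real analytic on $(0,1)$. The same is true of $\Lambda$, so the two agree on the whole interval.
\end{proof}

\begin{remark*}
For $k=m=1$ we have $V=\left(\begin{smallmatrix}u^2&1\\ u^2&1+u^2\end{smallmatrix}\right)$ and $\sin2\theta_1+u\sin3\theta_1=0$. Both $\lambda$ and $\Lambda$ equal $\frac12\bigl(1+2u^2+\sqrt{1+4u^2}\bigr)$.
\end{remark*}

\section{Recovering Ferrari and Liu's series}

Before taking limits we rewrite \eqref{kappa} as an integral. Put
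$$q(y)=\frac{y^3+6cy}{6\pi},\qquad \Theta(\nu)=\max(\lfloor\nu\rfloor,0)-\nu+\frac12 .$$
For $\nu\ge0$ the function $\Theta$ is a sawtooth, with primitive
\begin{equation}\label{primitive}
B(\nu)=\int_0^\nu\Theta=\sum_{n\ge1}\frac{1-\cos2\pi n\nu}{2\pi^2n^2}\in\bigl[0,\tfrac18\bigr].
\end{equation}
By the second mean value theorem, if $\rho$ is nonnegative and nonincreasing on $[a,b]\subset[0,\infty)$, then
\begin{equation}\label{bonnet}
\Bigl|\int_a^b\rho(\nu)\Theta(\nu)\,d\nu\Bigr|\le\frac{\rho(a)}8 .
\end{equation}

\begin{proposition}\label{prop:kappa}
The limit \eqref{kappa} exists and is equal to the improper integral
\begin{equation}\label{integral}
\kappa(c)=\int_0^\infty2y\,\Theta(q(y))\,dy .
\end{equation}
It is real analytic on $\R$ and equals \eqref{series} for $c>0$. For $c<0$,
$$\Bigl|\kappa(c)-\frac{8\sqrt6}{5\pi}|c|^{5/2}-3|c|\Bigr|\le\frac{3\pi}{4\sqrt{6|c|}}.$$
\end{proposition}

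\begin{proof}
For $y\ge0$, the number $\max(\lfloor q(y)\rfloor,0)$ counts the $j\ge1$ with $y_j\le y$. Hence
$$\int_0^{y_n}2y\,\Theta(q(y))\,dy=\sum_{j=1}^n(y_n^2-y_j^2)-\int_0^{y_n}2y\,q(y)\,dy+\frac{y_n^2}2 .$$
Substituting $n=q(y_n)$ shows that this is the expression in parentheses in \eqref{kappa}.

For $\nu>0$ let $y$ be the positive root of $q(y)=\nu$, and put $f(\nu)=y^2$. Then
$$f'(\nu)=\frac{4\pi y}{y^2+2c},$$
which decreases to $0$ once $y^2>2c$. In the variable $\nu$ the integrand of \eqref{integral} is $f'\Theta$, so \eqref{bonnet} proves convergence.

Integration by parts gives
$$\kappa(c)=\int_0^{y_1}2y\,\Theta(q(y))\,dy-\int_1^\infty f''(\nu)B(\nu)\,d\nu .$$
The first term is a polynomial in $c$ and $y_1$, so it is analytic in $c$. By scaling, $f(\nu)=\nu^{2/3}y_1(c\nu^{-2/3})^2$. Thus $f''(\nu)=\nu^{-4/3}F(c\nu^{-2/3})$ for a function $F$ which is real analytic on $\R$. The second integral therefore converges uniformly for $c$ in a small complex neighbourhood of any compact interval, and $\kappa$ is real analytic.

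If $c>0$, then $f''$ is integrable on $(0,\infty)$ and $\kappa(c)=-\int_0^\infty f''B$. Insert the uniformly convergent series \eqref{primitive} and integrate each term by parts. The result is
$$\kappa(c)=\sum_{n\ge1}\frac2{\pi n}\int_0^\infty y\sin\bigl(n(y^3/3+2cy)\bigr)\,dy .$$
Since $\pi\Ai'(x)=-\int_0^\infty y\sin(y^3/3+xy)\,dy$, this is \eqref{series}.

If $c<0$, put $y_0=\sqrt{6|c|}$. On $[0,y_0]$ we have $\Theta(q)=\frac12-q$, and this interval contributes $y_0^2/2+2y_0^5/(45\pi)$ to \eqref{integral}. These are the two main terms. By \eqref{bonnet}, the rest is at most $f'(0^+)/8=3\pi/(4y_0)$ in absolute value.
\end{proof}

\section{Specialization to polynuclear growth}

Consider a Poisson process of intensity $2$ in the $(x,t)$-plane. A \emph{path} is the graph of a $1$-Lipschitz function $x(t)$ on a time interval, and its \emph{weight} is the number of Poisson points on it. The height $H(x,T)$ of flat polynuclear growth is the largest weight of a path from the line $t=0$ to $(x,T)$. For fixed $k\ge1$ and $T>0$ put
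$$P(\ell)=\PP\bigl(H(x,T)\le k\ \text{ for all }0\le x\le\ell\bigr).$$
Harris's inequality holds for Poisson processes \cite[Theorem 20.4]{lp}, so $P(\ell+\ell')\ge P(\ell)P(\ell')$. Therefore the exponent $\gamma=\gamma(k,T)=-\lim_{\ell\to\infty}\ell^{-1}\log P(\ell)$ exists, and
\begin{equation}\label{upper}
P(\ell)\le e^{-\gamma\ell}\qquad\text{for all }\ell>0.
\end{equation}

\begin{theorem}\label{thm:png}
We have $\gamma(k,T)=2T-2\sum_{j=1}^k\cos\theta_j$, where $\theta_j$ is the unique solution in $(0,\pi)$ of $(k+1)\theta+2T\sin\theta=\pi j$.
\end{theorem}

\begin{proof}
In the model of Section~\ref{sec:model} take $u=2T/m$ and $n=\lfloor\ell/u\rfloor$, and let $m\to\infty$. We first show that $Q_n\to P(\ell)$. Identify the cell $(a,b)$ with the square where $\lfloor(x-t)/u\rfloor=a$ and $\lfloor(x+t)/u\rfloor=b$. The number of Poisson points in a square has mean $u^2$, and its law is within $O(u^4)$ of that of $\omega(a,b)$ in total variation.

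Now $Q_n$ is the probability that every chain among the $O(u^{-2})$ cells with $a\ge1-m$ and $b\le n$ has weight at most $k$. Likewise $P(\ell)$ is the probability that every path in the trapezoid
$$0\le t\le T,\qquad x-t\ge-2T,\qquad x+t\le\ell$$
has weight at most $k$. The symmetric difference of the two regions has area $O(u)$. With probability $1-O(u)$ it contains no Poisson point, and no two points of the trapezoid share a value of $a$ or a value of $b$. In that case a set of points lies on a path exactly when its cells form a chain. So $Q_n\to P(\ell)$.

By Corollary~\ref{cor:sandwich}, every limit point of $\gamma_m/u$ lies between $-\log P(\ell)/(\ell+2T)$ and $-\log P(\ell)/\ell$. Since $\ell$ is arbitrary, $\gamma_m/u\to\gamma$. Finally, $\varphi(\theta)$ converges uniformly to the concave function $(k+1)\theta+2T\sin\theta$, so the roots $\theta_j$ converge. Divide the formula of Theorem~\ref{thm:geometric} by $u$ and pass to the limit.
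\end{proof}

From now on we write
$$\sigma=(2T)^{1/3},\qquad k=\lfloor\sigma^3+c\sigma\rfloor .$$

\begin{proposition}\label{prop:scaling}
For every real $c$, $\ \sigma^2\gamma(k,T)\to\kappa(c)$ as $T\to\infty$.
\end{proposition}

\begin{proof}
Let $\chi(\eta)=\bigl((k+1)\eta-\sigma^3\sin\eta\bigr)/\pi$. This function is convex on $[0,\pi]$, with $\chi(0)=0$ and $\chi(\pi)=k+1$. The numbers $\eta_j=\pi-\theta_{k+1-j}$ solve $\chi(\eta_j)=j$, and $\gamma=\sigma^3+2\sum_j\cos\eta_j$. For $\eta<\pi$, the number $\max(\lfloor\chi(\eta)\rfloor,0)$ counts the $j$ with $\eta_j\le\eta$. Therefore
$$\int_0^\pi\Theta(\chi(\eta))\sin\eta\,d\eta=\sum_{j=1}^k(1+\cos\eta_j)-\Bigl(k+1-\frac{\sigma^3}2\Bigr)+1=\frac\gamma2 .$$

Fix $R>0$ with $R^2>6|c|$, and split the integral at $\eta=R/\sigma$. We have $\chi(y/\sigma)\to q(y)$ uniformly on $[0,R]$. By bounded convergence, the first piece contributes $\int_0^R2y\,\Theta(q(y))\,dy+o(1)$ to $\sigma^2\gamma$.

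For large $T$ both $\chi$ and $\chi'$ are positive on $[R/\sigma,\pi]$, because $q(R)>0$ and $\chi$ is convex. In the variable $\nu=\chi(\eta)$ the second piece is $\int\rho\,\Theta\,d\nu$, where
$$\rho=\frac{\pi\sin\eta}{k+1-\sigma^3\cos\eta}.$$
The derivative $d\rho/d\eta$ has the sign of $(k+1)\cos\eta-\sigma^3$. On our interval this is at most $\sigma(c-R^2/2+o(1))<0$. So \eqref{bonnet} applies, and the second piece contributes at most $\pi R/(2R^2+4c)+o(1)$ in absolute value to $\sigma^2\gamma$. Let $T\to\infty$ and then $R\to\infty$, and use \eqref{integral}.
\end{proof}

\section{Passage to the Airy$_1$ process}\label{sec:airy}

It remains to interchange the limits $T\to\infty$ and $\ell\to\infty$. We use two published results.

\begin{enumerate}
\item[(A)] (Borodin, Ferrari and Sasamoto \cite{bfs}) As $T\to\infty$, the process $\sigma^{-1}\bigl(H(\sigma^2\tau,T)-\sigma^3\bigr)$ converges to $\A(\tau)$ in the sense of finite-dimensional distributions.
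\item[(B)] (Baik, Deift and Johansson \cite{bdj}) Let $\LL(\mathbf v,\mathbf w)$ be the largest weight of a path from $\mathbf v$ to $\mathbf w$. Then $s^{-1/3}\bigl(\LL((0,0),(0,s))-2s\bigr)$ converges in law as $s\to\infty$.
\end{enumerate}

Lorentz boosts preserve area and take paths to paths. So if $\mathbf w-\mathbf v=(x,t)$ with $|x|<t$, the law of $\LL(\mathbf v,\mathbf w)$ depends only on $s=\sqrt{t^2-x^2}$. By (B), for every $\beta>0$ there is a constant $M_\beta>0$ such that
\begin{equation}\label{tight}
\PP\bigl(\LL(\mathbf v,\mathbf w)\ge2s-M_\beta s^{1/3}\bigr)\ge1-\beta\qquad\text{whenever }s\ge1.
\end{equation}
Write
$$P_T(c,L)=\PP\bigl(H(x,T)\le\sigma^3+c\sigma\ \text{ for all }0\le x\le\sigma^2L\bigr).$$
This is $P(\sigma^2L)$ in the notation of the previous section.

\begin{lemma}\label{le:limit}
For all $c\in\R$ and $L,\varepsilon>0$,
$$\limsup_{T\to\infty}P_T(c,L)\le p(c,L)\le\liminf_{T\to\infty}P_T(c+\varepsilon,L).$$
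\end{lemma}

\begin{proof}
For the first inequality, apply (A) to a finite subset of $[0,L]$. Then let the subset increase to a dense one, and use the continuity of $\A$.

For the second, fix $\beta>0$. Choose $\delta>0$ so small that
$$(M_\beta+2)(\delta/2)^{1/3}\le\varepsilon/2,\qquad (c+\varepsilon/4)(1+\delta)^{1/3}\le c+\varepsilon/2 .$$
Put $T'=(1+\delta)T$ and $\sigma'=(2T')^{1/3}$. There is a finite set $I\subset[0,L]$, independent of $T$, such that every $x\in[0,\sigma^2L]$ lies within $(\delta T)^{2/3}$ of a point $x'\in\sigma'^2I$.

Suppose that $H(x,T)>\sigma^3+(c+\varepsilon)\sigma$ for some $x\in[0,\sigma^2L]$. Take the leftmost such $x$ and a corresponding $x'$. They are determined by the Poisson points up to time $T$. For the pair $(x,T)$, $(x',T')$ and large $T$, we have $\delta T-(\delta T)^{1/3}\le s\le\delta T$. By \eqref{tight}, with conditional probability at least $1-\beta$ these points are joined by a path of weight at least $2\delta T-\varepsilon\sigma/2$. In that case $H(x',T')>\sigma'^3+(c+\varepsilon/4)\sigma'$. Applying (A) at time $T'$ gives
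$$(1-\beta)\limsup_{T\to\infty}\bigl(1-P_T(c+\varepsilon,L)\bigr)\le\PP\Bigl(\max_{\tau\in I}\A(\tau)\ge c+\frac\varepsilon4\Bigr)\le1-p(c,L).$$
Now let $\beta\to0$.
\end{proof}

The next lemma says that the strip can be cut at a cost which is bounded uniformly in $T$. A \emph{crossing} is a path from $t=0$ to $t=T$. Let $D$ be the event that every crossing which meets the line $x=0$ has weight at most $\sigma^3+c\sigma$.

\begin{lemma}\label{le:cut}
For every real $c$, $\ \liminf_{T\to\infty}\PP(D)>0$.
\end{lemma}

\begin{proof}
We bound separately the parts of a crossing before and after a point $(0,t)$. Write $M_0=M_{1/2}$.

\emph{The part before.} Let $X=\sup_{0\le t\le T}\bigl(H(0,t)-2t\bigr)$. On the event $X>M\sigma$, stop at the first time $t$ with $H(0,t)-2t>M\sigma$. By the strong Markov property and \eqref{tight}, with conditional probability at least $1/2$ we have $\LL((0,t),(0,2T))\ge2(2T-t)-M_0\sigma$. Hence
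$$\PP(X>M\sigma)\le2\,\PP\bigl(H(0,2T)>4T+(M-M_0)\sigma\bigr).$$
By (A), we can fix $M$ so that this is at most $1/6$ for large $T$.

\emph{The part after.} For $R>0$ let $K(t)$ be the largest weight of a path from $(0,t)$ to the half-line $\{(x,T):x\ge R\sigma^2\}$, with $K(t)=-\infty$ if there is no such path. Let
$$Y^+=\sup_{0\le t\le T}\bigl(K(t)-2(T-t)\bigr).$$
We repeat the previous argument with time reversed. Stop at the last $t\in[0,T]$ with $K(t)-2(T-t)>(c-M)\sigma$, and extend the path back to $(0,-T)$. This gives
\begin{equation}\label{after}
\PP\bigl(Y^+>(c-M)\sigma\bigr)\le2\,\PP\bigl(K(-T)>4T+(c-M-M_0)\sigma\bigr).
\end{equation}

To estimate $K(-T)$, move the origin to $(0,-T)$. Put $r=R\sigma^2$ and $T_*=\sqrt{4T^2-r^2}$, which is positive for large $T$. The linear form $(2Tt-rx)/T_*$ is the time coordinate of a boosted frame. It increases along paths, and it is at most $T_*$ on the half-line $\{(x,2T):x\ge r\}$. So $K(-T)$ is bounded by the point-to-line passage time over a time $T_*$ in that frame, which has the law of $H(0,T_*)$. Since $2T_*\le4T-R^2\sigma$, the right side of \eqref{after} is at most
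$$2\,\PP\bigl(H(0,T_*)>2T_*+(R^2+c-M-M_0)\sigma\bigr).$$
By (A), we can fix $R$ so that this is at most $1/6$ for large $T$. Define $Y^-$ in the same way using the half-line $x\le-R\sigma^2$.

\emph{Conclusion.} The event $D'=\{X\le M\sigma,\ Y^\pm\le(c-M)\sigma\}$ is decreasing and has probability at least $1/2$. On $D'$, a crossing which meets $x=0$ and ends at distance at least $R\sigma^2$ from that line has weight at most $2T+c\sigma=\sigma^3+c\sigma$. The remaining crossings end in an interval of length $2R\sigma^2$. By Harris's inequality, for any $L_0>0$,
$$\PP(D)\ge\tfrac12P_T(c,2R)\ge\tfrac12P_T(c,L_0)^{\lceil2R/L_0\rceil}.$$
Since $\A$ is continuous and $F_{\rm GOE}$ is everywhere positive, $p(c-1,L_0)>0$ for small $L_0$. Lemma~\ref{le:limit} then gives $\liminf_TP_T(c,L_0)>0$.
\end{proof}

\begin{theorem}\label{thm:airy}
For every real $c$ there is a constant $C(c)>0$ such that
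$$C(c)\,e^{-\kappa(c)L}\le p(c,L)\le e^{-\kappa(c)L}\qquad\text{for all }L>0.$$
\end{theorem}

\begin{proof}
By Lemma~\ref{le:limit}, inequality \eqref{upper} and Proposition~\ref{prop:scaling},
$$p(c,L)\le\liminf_{T\to\infty}P_T(c+\varepsilon,L)\le e^{-\kappa(c+\varepsilon)L}.$$
Since $\kappa$ is continuous, letting $\varepsilon\to0$ proves the upper bound.

For the lower bound put $\ell=\sigma^2L$. Let $N$ be the event that every crossing contained in $0<x<\ell$ has weight at most $k$. The translates of $N$ by multiples of $\ell$ are independent, so $P(j\ell)\le\PP(N)^j$ for all $j\ge1$. Letting $j\to\infty$ gives $\PP(N)\ge e^{-\gamma\ell}$.

A crossing which ends in $[0,\ell]$ either stays in $0<x<\ell$ or meets one of the lines $x=0$ and $x=\ell$. The event $N$, the event $D$ and the translate of $D$ by $\ell$ are all decreasing. Harris's inequality therefore gives
$$P_T(c,L)\ge\PP(D)^2\,\PP(N)\ge\PP(D)^2\,e^{-\sigma^2\gamma L}.$$
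Let $T\to\infty$. By Lemma~\ref{le:limit} and Proposition~\ref{prop:scaling}, the lower bound holds with $C(c)=\liminf_T\PP(D)^2$. This constant does not depend on $L$, and it is positive by Lemma~\ref{le:cut}.
\end{proof}

\end{document}
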